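\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}\newcommand{\si}{\sigma}\newcommand{\ka}{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Angular regularity and quadratic wave equations]
{Angular regularity and the sharp well-posedness threshold for quadratic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for
\[ \Box u=a|\pt u|^2+b|\nabla_x u|^2 \]
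in three space dimensions. Hidano, Jiang, Lee and Wang showed that it is unconditionally well-posed for radial data in $H^s$, $s>3/2$. We remove the symmetry and reach the endpoint. For data with $\si\ge0$ extra angular derivatives, unconditional well-posedness holds when $s>\max(3/2,2-\si/2)$, and also at the borderline exponent after a logarithmic correction. If $a+b\ne0$, neither the exponent nor the power of the logarithm can be lowered. For radial data in $H^{3/2}$, more than $3/2$ logarithmic derivatives suffice, and with fewer than $3/2$ there may be no radial solution at all. We also obtain, for each $\si$, a lifespan bound which is sharp in general. The main tool is a bilinear estimate in local energy spaces with no logarithmic loss.
\end{abstract}

\keywords{Nonlinear wave equations, angular regularity, local energy estimates, bilinear estimates, unconditional uniqueness, ill-posedness}
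\subjclass[2020]{35L71, 35L15, 35B30, 42B37}
\maketitle

\section{Introduction}
This paper deals with the least regularity under which one can solve
\begin{equation}\label{nlw}
\begin{gathered}
\Box u=a|\pt u|^2+b|\nabla_xu|^2,\qquad (t,x)\in\R_+\times\R^3,\\
u(0,x)=u_0(x),\quad \pt u(0,x)=u_1(x).
\end{gathered}
\end{equation}
Here $u,a,b$ are real and $\Box=\pt^2-\Delta$. We write $\pa=(\pt,\nabla_x)$, $u[t]=(u(t),\pt u(t))$, $D=\sqrt{-\Delta}$ and $x=r\omega$ with $\omega\in\mathbb S^2$. For $s,\al\in\R$ and $\si\ge0$, the data are measured by
\[
\|f\|_\si=\|(1-\Delta_\omega)^{\si/2}f\|_{L^2(\R^3)},\qquad
\|f\|_{H^{s,\al}_\si}=\|\langle D\rangle^s\ln^\al(e+D)f\|_\si ,
\]
and we put $\cH^{s,\al}_\si=H^{s,\al}_\si\times H^{s-1,\al}_\si$. Thus $H^{s,0}_0=H^s$, and the norm of a radial function does not depend on $\si$. The exponent given by scaling is $s=3/2$.

\subsection{Well-posedness with angular regularity}
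For general data, Ponce-Sideris \cite{PS} solved \eqref{nlw} in $H^s$, $s>2$, and Planchon \cite{Pl} added unconditional uniqueness. The examples of Lindblad \cite{Ld93}, \cite{Ld96} show that this range is optimal for general quadratic nonlinearities. Liu-Wang \cite{LW} proved ill-posedness for $3/2<s<2$ whenever the null condition, here $a+b=0$, fails.

Radial data behave better. Klainerman-Machedon \cite{KM} treated $H^2_{\rm rad}$. Hidano-Jiang-Lee-Wang \cite[Theorem 1.1]{HJLW} obtained unconditional well-posedness and almost global existence in $H^s_{\rm rad}$ for $3/2<s<2$, and Wang \cite{W} extended this to quasilinear equations, again with radial data and above the scaling exponent. At $s=3/2$, it was observed in \cite[Remark 1.2]{HJLW} that for $a=1$ the lifespan is not uniform on bounded sets.

Less is known between the general and the radial case. The endpoint Strichartz estimate of Machihara-Nakamura-Nakanishi-Ozawa \cite{MNNO} gives access to $s=2$ with a little angular regularity; see also Sterbenz \cite{St}. For cubic equations in two dimensions, Fang-Wang \cite{FW} came arbitrarily close to scaling by using angular regularity. Gr\"unrock \cite{Gr} approached scaling for \eqref{nlw} in Fourier-Lebesgue spaces, and Bringmann \cite{Br} studied random data. We know of no earlier result for \eqref{nlw} with $a+b\neq0$ in which angular regularity gives well-posedness below $H^2$, nor of one which locates the radial threshold at $s=3/2$.

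The answer to both questions is expressed by the numbers
\[
(s_\si,\al_\si)=
\begin{cases}
(2-\si/2,\ 1/2), & 0\le\si<1,\\
(3/2,\ 2), & \si=1,\\
(3/2,\ 3/2), & \si>1.
\end{cases}
\]
We call $(s,\al,\si)$ \emph{admissible} if $s>s_\si$, or if $s=s_\si$ and $\al>\al_\si$. To describe the lifespan, let $\Lambda_\si(\tau)=\tau^{1/2}$ for $0<\tau\le1$, and for $\tau\ge1$ let
\[
\Lambda_\si(\tau)=\tau^{s_\si-3/2}(1+\ln\tau)^{\al_\si-1/2}=
\begin{cases}
\tau^{(1-\si)/2}, & 0\le\si<1,\\
(1+\ln\tau)^{3/2}, & \si=1,\\
1+\ln\tau, & \si>1.
\end{cases}
\]
Let $P_j$, $j\in\Z$, be Littlewood-Paley operators with radial symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$, and set
\begin{gather*}
\ka_j=2^{j/2}\Lambda_\si(2^jT),\qquad E_\si(u_0,u_1)=\|Du_0\|_\si+\|u_1\|_\si,\\
\cE_T(u_0,u_1)=\sum_{j\in\Z}\ka_j\,E_\si(P_ju_0,P_ju_1).
\end{gather*}

\begin{thm}\label{main}
Let $(s,\al,\si)$ be admissible. Then \eqref{nlw} is unconditionally well-posed in $\cH=\cH^{s,\al}_\si$. In detail, there is $c>0$ such that, if $(u_0,u_1)\in\cH$ and
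\begin{equation}\label{crit}
\cE_T(u_0,u_1)\le c,
\end{equation}
then \eqref{nlw} has exactly one solution with $u[\cdot]\in L^\infty([0,T];\cH)$. It satisfies $u[\cdot]\in C([0,T];\cH)$, it is radial for radial data, and it is smooth for $C_0^\infty$ data. On each ball of $\cH$, \eqref{crit} holds with a common $T>0$ and the solution map is Lipschitz. For data of small norm $\ep$, one can take, with some $c'>0$,
\begin{equation}\label{life}
T=\begin{cases}
c'\ep^{-2/(1-\si)}, & 0\le\si<1,\\
\exp(c'\ep^{-2/3}), & \si=1,\\
\exp(c'\ep^{-1}), & \si>1.
\end{cases}
\end{equation}
\end{thm}

Some comments on this statement follow.

\begin{rem}
Theorem \ref{main} goes beyond \cite[Theorem 1.1]{HJLW} in two ways. For $3/2<s<2$, radial symmetry is replaced by $\si>4-2s$ angular derivatives, so one angular derivative always suffices. For radial data, the power gain $s>3/2$ is replaced by $s=3/2$, $\al>3/2$. The lifespan bounds of \cite{HJLW} also follow from \eqref{crit}. Indeed, for radial data, $\si=2$ and $3/2<s<2$, the Cauchy-Schwarz inequality and $\Lambda_2(2^jT)\les(1+\max(j,0))\ln(2+T)$ give
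\[
\cE_T(u[0])\les\min\big(T^{s-3/2},\ln(2+T)\big)
\Big(\|\pa u(0)\|_{\dot H^{s-1}}+\|\pa u(0)\|_{\dot H^{s-1}}^{1/2}\|\pa u(0)\|_{\dot H^{2-s}}^{1/2}\Big).
\]
\end{rem}

\begin{rem}
Apart from the assertion on radial data, the theorem and its proof hold for systems with any constant coefficient quadratic nonlinearity in $\pa u$. The case $\si=0$ is included to complete the picture. Existence in that case already follows from the classical estimate \eqref{free2} below.
\end{rem}

\subsection{A bilinear estimate in local energy spaces}
The proof in \cite{HJLW} pairs trace estimates with local energy estimates. We keep this idea far from the origin. Near the origin we use instead a bilinear $L^2$ estimate, and the radius at which we switch depends on the angular frequency. Related ingredients appear in the work of Zhang-Zhou \cite{ZZ} on quasilinear equations with the null condition, at higher regularity.

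Fix $T>0$ and let $R$ run through $T,T/2,T/4,\dots$. Put $A_T=\{r>T/2\}$ and $A_R=\{R/2<r\le R\}$ for $R<T$. For $J=[t_0,t_1]\subset[0,T]$ and $u[\cdot]\in L^\infty(J;H^1\times L^2)$, define
\[
\|F\|_{N(J)}=\sum_RR^{1/2}\|F\|_{L^2(J\times A_R)},\qquad
\|u\|_{X(J)}=\|\pa u\|_{L^\infty(J;L^2)}+\|\Box u\|_{N(J)}.
\]
The first is a version of the dual local energy norm of Metcalfe-Tataru \cite{MT}. Let $\Pi_l$, $l\ge0$, be the projection onto the spherical harmonics of degree $d$ with $2^l\le d+1<2^{l+1}$. For $\si>0$ we set
\[
\|F\|_{N^\si(J)}^2=\sum_l2^{2\si l}\|\Pi_lF\|_{N(J)}^2,\qquad
\|u\|_{X^\si(J)}^2=\sum_l2^{2\si l}\|\Pi_lu\|_{X(J)}^2,
\]
while $N^0=N$ and $X^0=X$. Finally, let $Q(u,w)=a\,\pt u\,\pt w+b\,\nabla u\cdot\nabla w$. We say that $u$ has frequency at most $\la$ if its spatial Fourier transform is supported in $|\xi|\le\la$.

\begin{thm}[Bilinear estimate]\label{bil}
Let $\si\ge0$ and let $u$ have frequency at most $\la$. Then, uniformly in $\la$, $T$ and $J$,
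\[
\|Q(u,w)\|_{N^\si(J)}\les\la^{1/2}\Lambda_\si(\la T)\,\|u\|_{X^\si(J)}\|w\|_{X^\si(J)}.
\]
\end{thm}

\subsection{Optimality}
Without the null condition, the thresholds in Theorem \ref{main} cannot be improved.

\begin{thm}\label{sharp}
Assume $a+b\ne0$.

{\rm(i)} Let $(s,\al,\si)$ not be admissible, and let $M>0$. There is $\varrho>0$ with the following property. For every $T>0$ there is $g\in C_0^\infty$, radial if $\si>1$, with $\|g\|_{H^{s-1,\al}_\si}\le\varrho$, such that \eqref{nlw} with data $(0,g)$ has no smooth solution on $[0,T]\times\R^3$ satisfying $|u|\le M$. Every $\varrho>0$ has this property, except possibly when $\si\ge1$ and $(s,\al)=(s_\si,\al_\si)$. If $a(a+b)>0$, one may take $M=\infty$.

{\rm(ii)} There is a compactly supported radial $g$, lying in $H^{1/2,\al}_\si$ for all $\al<3/2$ and $\si\ge0$, such that for no $\ep,T>0$ does \eqref{nlw} with data $(0,\ep g)$ have a radial solution with $u[\cdot]\in L^\infty([0,T];H^{3/2}\times H^{1/2})$.

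{\rm(iii)} If $a(a+b)>0$ and $(s,\al,\si)$ is admissible, then \eqref{life} is optimal up to the value of $c'$.
\end{thm}

\begin{rem}
Call the problem uniformly well-posed in $\cH$ if the data in each ball have unique, uniformly bounded solutions in $L^\infty([0,T];\cH)$ for a common $T$, smooth for $C_0^\infty$ data. Let $a+b\ne0$, and let $s>3/2$, or $s=3/2$ and $\al\ge0$. Then
\begin{center}
\emph{\eqref{nlw} is uniformly well-posed in $\cH^{s,\al}_\si$ if and only if $(s,\al,\si)$ is admissible.}
\end{center}
To see the necessity, suppose first that $s>3/2$ or $\al>1/2$. If $u(0)=0$, Bernstein's inequality gives $\|u(t)\|_{L^\infty}\les(2^{3n/2}t+o(1))\sup_{t'}\|u[t']\|_{\cH}$ as $n\to\infty$. Uniform well-posedness would then give $|u|\le1$ on a common interval, contrary to (i). The remaining case is covered by (ii), since a unique solution with radial data is radial.
\end{rem}

\begin{rem}
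At the endpoint $(s_\si,\al_\si)$ with $\si\ge1$, our examples are bounded but not small. We do not decide whether small data have solutions there.
\end{rem}

\subsubsection*{Plan of the paper}
Section \ref{s2} contains the linear estimates and ends with the proof of Theorem \ref{bil}. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{sharp} in Section \ref{s4}. Implicit constants may depend on $a,b,s,\al,\si$, but never on $T$ or $J$.

\section{Preliminaries}\label{s2}
We gather here the estimates behind Theorem \ref{bil}. Note that $\Pi_l$ commutes with $\Box$ and with radial Fourier multipliers, so that
\[
E_\si(u[t])^2\simeq\sum_l2^{2\si l}\|\pa\Pi_lu(t)\|_{L^2}^2 .
\]

\subsection{Trace estimates: spatial and angular localization}
Integrating $\pa_r|f|^2$ from $r$ to infinity gives the familiar inequality
\begin{equation}\label{trace}
r^2\|f(r\,\cdot)\|_{L^2(\mathbb S^2)}^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}.
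\end{equation}

\begin{lem}\label{ltrace}
Let $u=\Pi_lu$ have frequency at most $\la$, and let $w=\Pi_mw$. At each fixed time,
\begin{gather}
|\pa u|\les\la^{1/2}\min(\la,2^l/r)\|\pa u\|_{L^2},\label{point}\\
\big\||\pa u||\pa w|\big\|_{L^2(A_R)}\les\la^{1/2}\min(\la,2^{\min(l,m)}/R)\|\pa u\|_{L^2}\|\pa w\|_{L^2(A_R)}.\label{prod}
\end{gather}
Moreover, $\Pi_nQ(u,w)=0$ for $n>\max(l,m)+1$.
\end{lem}
\begin{proof}
A Cartesian derivative raises the degree of a spherical harmonic by at most one. So on each sphere the components of $\pa u$ and $\pa w$ have degree less than $2^{l+1}$ and $2^{m+1}$, respectively, which gives the last assertion. The bounds with the first entry of the minimum are Bernstein's inequality. For the second entry, recall that $\|h\|_{L^\infty(\mathbb S^2)}\les(d+1)\|h\|_{L^2(\mathbb S^2)}$ if $h$ has degree at most $d$. Apply this to $\pa u$ in \eqref{point}, and to the factor of lower degree in \eqref{prod}. Then use $\|\pa u(r\,\cdot)\|_{L^2(\mathbb S^2)}\les r^{-1}\la^{1/2}\|\pa u\|_{L^2}$, which follows from \eqref{trace}.
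\end{proof}

\subsection{Space-time estimates}
We start from two known estimates for free waves: the local energy estimate (see \cite{KSS}, \cite{MT}) and a bilinear estimate of the type found in \cite{KM}, \cite{FK}. We recall the short proofs.

\begin{lem}
For every $\rho>0$ and all choices of signs,
\begin{gather}
\|e^{\pm itD}f\|_{L^2(\R\times\{r\le\rho\})}\les\rho^{1/2}\|f\|_{L^2},\label{free1}\\
\|e^{\pm itD}f\;e^{\pm itD}g\|_{L^2(\R^{1+3})}\les\|f\|_{H^2}\|g\|_{L^2}.\label{free2}
\end{gather}
\end{lem}
\begin{proof}
Let $G$ be supported in $r\le\rho$, with space-time Fourier transform $\tilde G$. By \eqref{trace} in the variable $\xi$,
\[
\Big\|\int e^{\mp itD}G(t)\,dt\Big\|_{L^2}^2\simeq\int_0^\infty\tau^2\|\tilde G(\pm\tau,\tau\,\cdot)\|_{L^2(\mathbb S^2)}^2\,d\tau
\les\|\tilde G\|_{L^2}\|\nabla_\xi\tilde G\|_{L^2}\les\rho\|G\|_{L^2}^2 .
\]
This is the dual of \eqref{free1}. In \eqref{free2} we may take both signs positive, by conjugating factors. By Plancherel and Cauchy-Schwarz, it suffices to bound, for $\tau>|\xi|>0$,
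\[
\int\delta(\tau-|\eta|-|\xi-\eta|)\langle\eta\rangle^{-4}d\eta
=\frac{2\pi}{|\xi|}\int_{(\tau-|\xi|)/2}^{(\tau+|\xi|)/2}y(\tau-y)\langle y\rangle^{-4}dy .
\]
Since $\tau-y\le y+|\xi|$, this is at most $2\pi\big(\sup_yy^2\langle y\rangle^{-4}+\int_0^\infty y\langle y\rangle^{-4}dy\big)$.
\end{proof}

To carry these estimates over to $X(J)$ without loss we use the strong Huygens principle, in the spirit of Keel-Smith-Sogge \cite{KSS}. Let $I[G]$ be the solution of $\Box u=G$ with $u[t_0]=0$.

\begin{lem}\label{huy}
Let $\nu\ge0$, and suppose that $V\ge0$ satisfies
\begin{equation}\label{V}
\|Ve^{\pm itD}f\|_{L^2(J\times\R^3)}\le\|f\|_{H^\nu}\qquad\text{for all }f\in H^\nu.
\end{equation}
If $G$ is supported in $r\le\rho$, where $0<\rho\le\infty$, then
\[
\|V\pa I[G]\|_{L^2(J\times\R^3)}+\|\pa I[G]\|_{L^\infty(J;L^2)}\les\min(\rho,T)^{1/2}\|G\|_{L^2(J;H^\nu)}.
\]
\end{lem}
\begin{proof}
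By Duhamel's formula and Minkowski's inequality, the left side is $\les\|G\|_{L^1H^\nu}$. This suffices if $\rho\ge T$. Otherwise, let $G_n$ be the restriction of $G$ to $n\rho\le t-t_0<(n+1)\rho$. By the Huygens principle, $I[G_n]$ is supported where $(n-1)\rho\le t-t_0-r\le(n+2)\rho$. Hence $|\pa I[G]|^2\le4\sum_n|\pa I[G_n]|^2$, and the square of the left side is
$\les\sum_n\|G_n\|_{L^1H^\nu}^2\le\rho\|G\|_{L^2H^\nu}^2$.
\end{proof}

\begin{lem}\label{conv}
For $\phi\in\mathcal S(\R^3)$, convolution with $\la^3\phi(\la\,\cdot)$ is bounded on $N(J)$, uniformly in $\la>0$. In particular, the $P_j$ are uniformly bounded on $N^\si(J)$ and $X^\si(J)$.
\end{lem}
\begin{proof}
The operator maps $L^2(A_{R'})$ to $L^2(A_R)$ with norm $\les\min(R/R',R'/R)^{3/2}$. If $1/4\le R/R'\le4$ this is Young's inequality. Otherwise it follows from the Hilbert-Schmidt bound, as the kernel is $O(|x-y|^{-3})$. Multiply by $R^{1/2}$ and sum over $R$.
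\end{proof}

\begin{coro}
For $w\in X(J)$ we have $\pa w\in C(J;L^2)$ and
\begin{gather}
\|w\|_{X^\si(J)}\les E_\si(w[t_0])+\|\Box w\|_{N^\si(J)},\label{energy}\\
\sup_RR^{-1/2}\|\pa w\|_{L^2(J\times A_R)}\les\|w\|_{X(J)}.\label{LE}
\end{gather}
If, in addition, $u$ has frequency at most $\la$, then
\begin{equation}\label{L2}
\big\||\pa u||\pa w|\big\|_{L^2(J\times\R^3)}\les\la\|u\|_{X(J)}\|w\|_{X(J)}.
\end{equation}
\end{coro}
\begin{proof}
By H\"older's inequality $N(J)\subset L^2(J;L^2+L^{3/2})\subset L^2(J;H^{-1})$. So $w$ is the sum of a free wave and of $\sum_RI[1_{A_R}\Box w]$. Apply Lemma \ref{huy} with $\nu=0$ to each term, taking $\rho=R$ for $R<T$ and $\rho=\infty$ for $R=T$. The differentiated series converges in $C(J;L^2)$, and we get \eqref{energy} for $\si=0$. Applying this to each $\Pi_lw$ gives it for all $\si$. We also get
\begin{equation}\label{Vw}
\|V\pa w\|_{L^2(J\times\R^3)}\les\|w\|_{X(J)}\quad\text{whenever \eqref{V} holds with }\nu=0.
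\end{equation}
With \eqref{free1} this proves \eqref{LE} for $R<T$. The case $R=T$ is trivial.

For \eqref{L2} we rescale to $\la=1$, replacing $T$ by $\la T$. By \eqref{free2}, we may use \eqref{Vw} with $V$ a multiple of $|e^{\pm itD}f|$. The resulting inequality says that $V=c|\pa w|/\|w\|_{X(J)}$ satisfies \eqref{V} with $\nu=2$, for a small absolute $c$. It remains to show $\|V\pa u\|_{L^2}\les\|u\|_{X(J)}$ for this $V$.

The free part of $u$ is acceptable, because $\|\pa u(t_0)\|_{H^2}\les\|\pa u(t_0)\|_{L^2}$. Fix a nonzero, even, nonnegative $\psi\in C_0^\infty(\{r<1/2\})$. Then $\hat\psi>0$ for $|\xi|\le2$, so there is $\phi\in\mathcal S$ with $\hat\phi\hat\psi=1$ on the unit ball. With $F=\phi*\Box u$ we have
\[
\Box u=\sum_RG_R,\qquad G_R=\psi*(1_{A_R}F).
\]
For $R<T$, the function $G_R$ is supported in $r\le R+1$, and Young's inequality gives $\|G_R\|_{L^2H^2}\les\min(1,R^{3/2})\|F\|_{L^2(J\times A_R)}$. As $(R+1)^{1/2}\min(1,R^{3/2})\les R^{1/2}$, Lemma \ref{huy} yields
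\[
\|V\pa I[G_R]\|_{L^2}\les R^{1/2}\|F\|_{L^2(J\times A_R)}.
\]
The same bound holds for $R=T$, with $\rho=\infty$. We sum over $R$ and use Lemma \ref{conv}.
\end{proof}

\subsection{Proof of Theorem \ref{bil}}
The uniqueness argument needs slightly more than Theorem \ref{bil}, which is \eqref{part} below for the trivial partition.

\begin{lem}
Let $u$ have frequency at most $\la$, and put $\ka=\la^{1/2}\Lambda_\si(\la T)$. For every partition of $J$ into intervals $J_p$,
\begin{equation}\label{part}
\|Q(u,w)\|_{N^\si(J)}\les\ka\Big(\sum_p\|u\|_{X^\si(J_p)}^2\|w\|_{X^\si(J_p)}^2\Big)^{1/2}.
\end{equation}
Also, with no assumption on $\Box u$ or $\Box w$,
\begin{equation}\label{short}
\|Q(u,w)\|_{N^\si(J)}\les\ka\,(\la|J|)^{1/2}\sup_{t\in J}E_\si(u[t])\,E_\si(w[t]).
\end{equation}
\end{lem}
\begin{proof}
If $\si=0$, then $\ka=\la T^{1/2}$ and $\|F\|_{N(J)}\les T^{1/2}\|F\|_{L^2(J\times\R^3)}$. The two claims then follow from \eqref{L2} and from Bernstein's inequality, respectively.

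Let $\si>0$, $u^l=\Pi_lu$ and $w^m=\Pi_mw$. We claim that
\begin{equation}\label{ann}
\|Q(u^l,w^m)\|_{L^2(J\times A_R)}\les\min\big(\la,\ 2^{\min(l,m)}\la^{1/2}R^{-1/2}\big)\,d_{lm}
\end{equation}
for either of the choices
\[
d_{lm}^2=\sum_p\|u^l\|_{X(J_p)}^2\|w^m\|_{X(J_p)}^2,\qquad
d_{lm}^2=\la\int_J\|\pa u^l\|_{L^2}^2\|\pa w^m\|_{L^2}^2\,dt .
\]
For the first choice we argue on each $J_p$ and add the squares. There \eqref{L2} gives the first entry of the minimum, and \eqref{prod} with \eqref{LE} gives the second. For the second choice we use only \eqref{prod} and the inequality $\min(\la,L/R)\le L(\la/R)^{1/2}$, valid for $L\ge1$.

Summing \eqref{ann} over $R$ gives $\|Q(u^l,w^m)\|_{N(J)}\les K_{\min(l,m)}d_{lm}$, where, with $\tau=\la T$,
\[
K_l=\la^{1/2}\sum_{n\ge0}\min(2^{-n/2}\sqrt\tau,2^l)\les\la^{1/2}2^l\ln(1+2^{-l}\sqrt\tau).
\]
Consequently
\[
\sum_{l\ge0}2^{-2\si l}K_l^2\les\la\sum_{2^l\le\sqrt\tau}2^{2(1-\si)l}\ln^2(1+2^{-l}\sqrt\tau)+\la\tau\sum_{2^l>\sqrt\tau}2^{-2\si l}\les\ka^2 .
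\]
Indeed, for $\tau\ge1$ the first sum on the right is $O(\tau^{1-\si})$, $O((1+\ln\tau)^3)$ or $O((1+\ln\tau)^2)$ according as $\si<1$, $\si=1$ or $\si>1$, and the second is $O(\tau^{-\si})$. For $\tau<1$ the first is empty and the second is $O(1)$.

By Lemma \ref{ltrace} and Cauchy-Schwarz in $l$, the terms with $l\le m$ contribute to $2^{\si n}\|\Pi_nQ(u,w)\|_{N(J)}$ at most a constant times
\[
\ka\sum_{m\ge n-1}2^{\si(n-m)}\big\|2^{\si(l+m)}d_{lm}\big\|_{\ell^2_l}.
\]
The terms with $l>m$ are symmetric. As $\si>0$, Young's inequality gives
\[
\|Q(u,w)\|_{N^\si(J)}\les\ka\,\big\|2^{\si(l+m)}d_{lm}\big\|_{\ell^2_{l,m}}.
\]
The two choices of $d_{lm}$ yield \eqref{part} and \eqref{short}.
\end{proof}

\section{Local well-posedness}\label{s3}
We now prove Theorem \ref{main}. In this section $u_j$ stands for $P_ju$, the data are denoted by $u[0]$, and $J$ is omitted when $J=[0,T]$. Since $\sqrt2\le\ka_{j+1}/\ka_j\les1$,
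\begin{equation}\label{geo}
\sum_{i\le k+3}\ka_i\les\ka_k .
\end{equation}
Let $\mu_j=2^{j(s-1)}(1+|j|)^\al$. By Cauchy-Schwarz,
\begin{equation}\label{gam}
\cE_T(u[t])\les\gamma(T)\|u[t]\|_\cH,\qquad
\gamma(T)=\ka_0+\Big(\sum_{j\ge0}\ka_j^2\mu_j^{-2}\Big)^{1/2}.
\end{equation}
For $T=1$ and $j\ge0$ we have $\ka_j/\mu_j\simeq2^{j(s_\si-s)}(1+j)^{\al_\si-\al-1/2}$. So admissibility means exactly that $\gamma(1)<\infty$. Dominated convergence then shows that $\gamma(T)\to0$ as $T\to0$, so \eqref{crit} holds on any given ball for small $T$. For $T\ge1$ and $j\ge0$ we have $\Lambda_\si(2^jT)\le\Lambda_\si(2^j)\Lambda_\si(T)$, and hence $\gamma(T)\le\gamma(1)\Lambda_\si(T)$. Thus \eqref{life} follows from \eqref{crit}.

\subsection{Local existence}
Introduce the norms
\[
\|u\|_Y=\sum_{j\in\Z}\ka_j\|u_j\|_{X^\si},\qquad
\|u\|_Z=\|u\|_{X^\si}+\Big(\sum_{j\in\Z}\mu_j^2\|u_j\|_{X^\si}^2\Big)^{1/2}.
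\]
We claim that
\begin{align}
\|I[Q(u,w)]\|_Y&\les\|u\|_Y\|w\|_Y,\label{Y}\\
\|I[Q(u,w)]\|_Z&\les\|u\|_Y\|w\|_Z+\|u\|_Z\|w\|_Y.\label{Z}
\end{align}
At each time, $Q(u,w)=\sum_{j,k}Q(u_j,w_k)$ with convergence in $L^1(\R^3)$. Set
\[
q_k=\sum_{j\le k}\big(\|Q(u_j,w_k)\|_{N^\si}+\|Q(u_k,w_j)\|_{N^\si}\big).
\]
By Lemma \ref{conv} and the location of the frequencies,
\[
\|Q(u,w)\|_{N^\si}\le\sum_kq_k,\qquad\|P_iQ(u,w)\|_{N^\si}\les\sum_{k\ge i-3}q_k .
\]
Theorem \ref{bil} gives the two bounds
\begin{align}
q_k&\les\|u\|_Y\|w_k\|_{X^\si}+\|w\|_Y\|u_k\|_{X^\si},\label{q1}\\
q_k&\les\ka_k\big(\|u\|_{X^\si}\|w_k\|_{X^\si}+\|w\|_{X^\si}\|u_k\|_{X^\si}\big),\label{q2}
\end{align}
where the second also uses \eqref{geo} and Lemma \ref{conv}. Now \eqref{Y} follows from \eqref{energy}, \eqref{geo} and \eqref{q1}. For the first part of the $Z$ norm we sum \eqref{q2}. For the second part we use \eqref{q1} and Young's inequality, noting that $\mu_i/\mu_k\les2^{-(k-i)/4}$ for $i\le k+3$ because $s\ge3/2$. This proves \eqref{Z}.

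Suppose that \eqref{crit} holds and $\|u[0]\|_\cH\le\varrho$. Put $\|u\|_*=\|u\|_Y+c\varrho^{-1}\|u\|_Z$, and let $v$ be the free wave with data $u[0]$. By \eqref{energy}, \eqref{Y} and \eqref{Z},
\[
\|v\|_*\le C_0c,\qquad\|I[Q(u,w)]\|_*\le C_0\|u\|_*\|w\|_*,
\]
with $C_0$ independent of $c$, $\varrho$ and $T$. If $8C_0^2c\le1$, the map $u\mapsto v+I[Q(u,u)]$ is a contraction of the complete metric space of functions with the given data and $\|u\|_*\le2C_0c$. Its fixed point solves \eqref{nlw}. It lies in the required class, because
\begin{equation}\label{ZH}
\sup_t\|u[t]\|_\cH\les\|u(0)\|_\si+(1+T)\|u\|_Z .
\end{equation}

\subsection{Unconditional uniqueness}
Let $u,\tilde u$ be solutions with the same data, both bounded in $\cH$. Their nonlinearities belong to $L^\infty L^1$, so $u[t]$ and $\tilde u[t]$ are weakly continuous in $\cH$. It suffices to prove $u=\tilde u$ on $[0,T]$ for some $T\le1$ depending only on the bound, since the argument can then be repeated. With $z=u-\tilde u$ and $w=u+\tilde u$, we have $z=I[Q(w,z)]$.

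\subsubsection*{The case $\si\ge1$}
Here we adapt the argument of \cite{HJLW}. We may assume $s=3/2$ and $\al=\al_\si+\beta$ with $\beta>0$. Let $S_0=\sum_{j\le0}P_j$ and $S_j=P_j$ for $j\ge1$. For $R\le1$ and $j\geq 0$,
\[
\sum_l2^{-2\si l}\min(2^j,2^l/R)^2\les\min(2^j,1/R)^2(1+j)^{2\al_\si-3}.
\]
Apply \eqref{point} to $\Pi_lS_jw$ and use Cauchy-Schwarz in $(j,l)$. On $A_R$ this gives
\[
|\pa w|\les\Big(\sum_{j\ge0}\frac{\min(2^j,1/R)^2}{(1+j)^{3+2\beta}}\Big)^{1/2}\|w[t]\|_\cH
\les\frac{\|w[t]\|_\cH}{R(1+|\ln R|)^{1+\beta}} .
\]
The number $A=\sup_RR^{-1/2}\|\pa z\|_{L^2([0,T]\times A_R)}$ is finite, since $\pa z\in L^\infty(L^2\cap L^3)$. By \eqref{energy} and \eqref{LE},
\[
A\les\|Q(w,z)\|_N\les A\sum_RR\|\pa w\|_{L^\infty([0,T]\times A_R)}
\les A\,(1+|\ln T|)^{-\beta}\sup_t\|w[t]\|_\cH .
\]
Hence $A=0$ if $T$ is small.

\subsubsection*{The case $\si<1$}
No such pointwise bound is available now. Instead we show that $u$ automatically belongs to $Y$. We use time intervals whose length depends on the frequency, a device familiar from, e.g., Koch-Tzvetkov \cite{KT}, and lengthen them by induction.

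By \eqref{gam}, $\ep=\sup_{t\le T}\cE_T(u[t])$ is as small as we wish. Put $\delta=(1-\si)/2>0$. Since $\tau^{-\delta}\Lambda_\si(\tau)$ is nondecreasing,
\begin{equation}\label{gain}
\ka_j/\ka_k\le2^{-(1/2+\delta)(k-j)},\qquad j\le k.
\end{equation}
Let $y_i(J)=\ka_i\|u_i\|_{X^\si(J)}$, and for $n\ge0$ let
\[
B_n=\sup\Big\{\sum_{i\le j}y_i(J):\ j\in\Z,\ J\subset[0,T],\ 2^j|J|\le2^n\Big\}.
\]
Halving intervals shows that $B_{n+1}\le2B_n$. From \eqref{energy}, \eqref{geo} and Lemma \ref{conv},
\begin{equation}\label{basic}
\sum_{i\le j}y_i(J)\les\ep+\sum_k\ka_{\min(j,k)}\sum_{i\le k}\|Q(u_i,u_k)\|_{N^\si(J)}.
\end{equation}

First let $2^j|J|\le1$. As $\ka_iE_\si(u_i[t])\le\ep$, the estimate \eqref{short} bounds the inner sum in \eqref{basic} by $C\ep^22^{(k-j)/2}/\ka_k$. The sum over $k$ converges by \eqref{gain}, and so $B_0\les\ep+\ep^2$. In particular, every $B_n$ is finite.

Next let $2^j|J|\le2^n$. By Theorem \ref{bil}, the terms with $k\le j$ in \eqref{basic} contribute $\les\sum_{i\le k\le j}y_i(J)y_k(J)\le B_n^2$. For $k>j$, split $J$ into $2^{k-j}$ equal intervals $J_p$. Then $y_i(J_p)\le B_n$ for $j<i\le k$, while $y_i(J_p)\le y_i(J)$ for $i\le j$. By \eqref{part} and \eqref{gain}, the $k$th term is
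\[
\les\frac{\ka_j}{\ka_k}\sum_{i\le k}\Big(\sum_py_i(J_p)^2y_k(J_p)^2\Big)^{1/2}
\le2^{-\delta(k-j)}(1+k-j)B_n^2,
\]
which is summable in $k$.

We have shown that, for some $C_1$ independent of $n$,
\[
B_0\le2C_1\ep,\qquad B_{n+1}\le2B_n,\qquad B_n\le C_1(\ep+B_n^2).
\]
If $16C_1^2\ep\le1$, induction gives $B_n\le2C_1\ep$ for all $n$. Therefore $\|u\|_Y\le2C_1\ep$. The same reasoning applies to $\tilde u$, so $\|w\|_Y$ is small and $\|z\|_Y$ is finite. Then \eqref{Y} forces $z=0$.

\subsection{Regularity and dependence on the data}
Each $\pa\Pi_lu_j$ is continuous in $L^2$, and the finiteness of $\|u\|_Z$ makes the expansion of $u[t]$ converge in $\cH$ uniformly in $t$. So $u[\cdot]\in C([0,T];\cH)$. For two data in the same ball, both satisfying \eqref{crit}, the contraction estimate gives $\|u-\tilde u\|_*\le2\|v-\tilde v\|_*$. Together with \eqref{gam} and \eqref{ZH}, this proves Lipschitz dependence. Radial data give radial solutions, by uniqueness and rotation invariance.

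Finally, let the data be in $C_0^\infty$. Condition \eqref{crit} does not involve $(s,\al)$, so after decreasing $c$ we may also use the triple $(3,0,\si)$. The spaces with a given $\si$ are nested, so the two solutions coincide. Thus $\pa u\in L^\infty H^2$ is bounded, and the classical energy method shows that $u$ is smooth on $[0,T]\times\R^3$. Theorem \ref{main} is proved.

\section{Ill-posedness and upper bounds for the lifespan}\label{s4}
It remains to prove Theorem \ref{sharp}. The mechanism is a Riccati inequality along a null ray, as in the blow-up arguments of John \cite{Jo}, Lindblad \cite{Ld96} and Liu-Wang \cite{LW}. From Lindblad we take the idea of imposing symmetry only on a domain of dependence. The sign of the nonlinearity is handled by Nirenberg's transformation (see \cite{Kl}).

Replacing $u$ by $-u$ if necessary, we assume $a+b>0$. The condition $a(a+b)>0$ then reads $a>0$.

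\subsection{A necessary condition for existence}
Let $e_1=(1,0,0)$ and $\Omega_{ik}=x_i\pa_k-x_k\pa_i$.

\begin{lem}\label{ric}
Let $\rho>0$. Let $u$ solve \eqref{nlw} on $[0,T]$ with data $(0,g)$, $g\ge0$, and let $|u|\le M$ for $r>t$. Here $M=\infty$ is allowed if $a>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u$ is smooth, and all $\Omega_{ik}g$ vanish for $x_1>\rho$;
\item[(b)] $u$ is radial, $u[\cdot]\in L^\infty([0,T];H^1\times L^2)$, and $g$ is continuous for $x\ne0$.
\end{enumerate}
Then, with $C_M$ depending only on $a,b,M$,
\begin{equation}\label{nec}
\rho\,g(\rho e_1)\ln(1+T/\rho)\le C_M .
\end{equation}
\end{lem}
\begin{proof}
Choose $\theta\in(-b,a)\setminus\{0\}$, positive if $a>0$, and let $c_0=\min(a-\theta,b+\theta)>0$. The function $W=(1-e^{-\theta u})/\theta$ has the sign of $u$. Put $p=(\pt-\pa_r)u$ and $q=(\pt+\pa_r)u$. We use a prime for $\pt+\pa_r$, the derivative along the ray $x=(\rho+t)e_1$. We first check that on this ray the angular gradient of $u$ vanishes and
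\begin{equation}\label{char}
u'=q,\qquad p'=Q(u,u)+(q-p)/r .
\end{equation}
In case (a), $z=\Omega_{ik}u$ solves the linear equation $\Box z=2Q(u,z)$. By finite propagation speed it vanishes for $x_1>\rho+t$. Hence $\Omega_{ik}u=0$ and $\Delta_\omega u=0$ there, and on the ray by continuity. In case (b), \eqref{char} holds in the sense of distributions for $r>0$, with locally integrable right sides. So for almost every $\rho$ the functions $u$ and $p$ are absolutely continuous along the ray, satisfy \eqref{char}, and have initial values $0$ and $g(\rho e_1)$. By the continuity of $g$, it is enough to treat such $\rho$.

Let $U=(\pt-\pa_r)(rW)=re^{-\theta u}p-W$. Then $U(0)=\rho g(\rho e_1)\ge0$, and by \eqref{char},
\begin{equation}\label{U}
U'=re^{-\theta u}\big((a-\theta)(\pt u)^2+(b+\theta)(\pa_ru)^2\big)\ge\frac{c_0e^{\theta u}}{2r}(U+W)^2 .
\end{equation}

Next we show $W\ge0$ for $r>t$. In case (a), $W$ has data $(0,g)$ and
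\[
\Box W=e^{-\theta u}\big((a-\theta)(\pt u)^2+(b+\theta)|\nabla u|^2\big)\ge0,
\]
so Kirchhoff's formula applies. In case (b), \eqref{U} gives $U\ge0$ almost everywhere in $r>t$, and we integrate from $t=0$ along the lines on which $t+r$ is constant.

It follows that $U'\ge U^2/(C_M(\rho+t))$, where $C_M=2/c_0$ if $\theta>0$ and $C_M=2e^{|\theta|M}/c_0$ otherwise. If $U(0)>0$, integrating $(-1/U)'$ over $[0,T]$ gives \eqref{nec}. If $U(0)=0$, there is nothing to prove.
\end{proof}

\subsection{Construction of the data}
Fix a smooth $\zeta\ge0$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and let $\eta_l(\omega)=\zeta(2^l|\omega-e_1|)$. By differentiation and interpolation, $\|\eta_l\|_{H^\nu(\mathbb S^2)}\les2^{l(\nu-1)}$ for $\nu\ge0$. For $\tau\ge2$, let $L$ be the integer part of $\frac12\log_2\tau$, and define
\[
h_\tau=\begin{cases}\eta_L,&\si<1,\\ \frac1{L+1}\sum_{l=0}^L\eta_l,&\si=1,\\ 1,&\si>1,\end{cases}
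\qquad
\Gamma(\tau)=\begin{cases}\tau^{(\si-1)/2},&\si<1,\\ (\ln\tau)^{-1/2},&\si=1,\\ 1,&\si>1.\end{cases}
\]
Then $h_\tau=1$ for $|\omega-e_1|\le2\tau^{-1/2}$, and
\begin{equation}\label{h}
\|h_\tau\|_{H^{\si+2m}(\mathbb S^2)}\les_m\tau^{2m}\,\Gamma(\tau),\qquad m=0,1,2,\dots
\end{equation}
For $\si=1$ and $m=0$, this uses that the gradients of the $\eta_l$ have disjoint supports. The other cases are immediate.

Fix $0\le\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$. For $k\ge0$ and $\tau=2^k\rho\ge2$, set
\[
g_{k,\rho}(x)=\rho^{-1}\chi(2^k(r-\rho))\,h_\tau(\omega),\qquad\text{so that}\quad\rho\,g_{k,\rho}(\rho e_1)=1.
\]
If $x_1>\rho$ and $|r-\rho|\le2^{-k}$, then $|\omega-e_1|^2=2(r-x_1)/r\le2/\tau$, and so $h_\tau(\omega)=1$. Thus $g_{k,\rho}$ coincides with a radial function on $x_1>\rho$, as Lemma \ref{ric}(a) requires.

On the support of $g_{k,\rho}$ we have $r\simeq\rho$. Writing $\Delta$ in polar coordinates and using \eqref{h}, we find
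$\|\Delta^mg_{k,\rho}\|_\si\les_m2^{2mk-k/2}\Gamma(2^k\rho)$. Hence, for every $m$,
\[
\|P_jg_{k,\rho}\|_\si\les_m\min(1,2^{-2m(j-k)})\,2^{-k/2}\Gamma(2^k\rho).
\]
For $s>1$, Young's inequality now gives
\begin{equation}\label{norm}
\Big\|\sum_kc_kg_{k,\rho}\Big\|_{H^{s-1,\al}_\si}^2\les\sum_kc_k^2\,2^{(2s-3)k}(1+k)^{2\al}\,\Gamma(2^k\rho)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
(i) By the embeddings between the spaces, we may assume $s=s_\si$ and $\al\le\al_\si$, with $\al<\al_\si$ unless the original pair was $(s_\si,\al_\si)$. We look for data which violate \eqref{nec}.

For $\si<1$, take $\rho=1$ and
\[
g=\frac{A}{\ln n}\sum_{k=1}^n\frac{g_{k,1}}k,\qquad A=\frac{2C_M}{\ln(1+T)}.
\]
Then $g(e_1)\ge A$, so \eqref{nec} fails. By \eqref{norm}, the norm of $g$ is $\les A(\ln n)^{-1/2}$, which tends to zero as $n\to\infty$.

For $\si\ge1$, take $\rho=2^{-n}$ and $G_n=n^{-2}\sum_{2n<k\le3n}g_{k,\rho}$. Then
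\begin{equation}\label{Gn}
\rho\,G_n(\rho e_1)=1/n,\qquad\|G_n\|_{H^{1/2,\al}_\si}\les n^{\al-\al_\si}.
\end{equation}
Since $n^{-1}\ln(1+2^nT)\to\ln2>1/2$, the function $g=2C_MG_n$ violates \eqref{nec} for large $n$. Its norm is bounded independently of $T$ and $n$, and it tends to zero if $\al<\al_\si$.

(ii) Use the radial functions $G_n$ built for $\si>1$, and let $g=\sum_{m\ge1}m\,G_{2^m}$. By \eqref{Gn} the series converges in $H^{1/2,\al}_\si$ for every $\al<3/2$. Its sum is nonnegative, compactly supported and smooth away from the origin.

Suppose that $u$ is a radial solution with data $(0,\ep g)$, bounded in $H^{3/2}\times H^{1/2}$ on $[0,T]$. Then $\|u(t)\|_{H^{1/2}}=O(t)$, so $\|\nabla u(t)\|_{L^2}=O(t^{1/2})$ by interpolation. Radial functions satisfy $|u|\les r^{-1/2}\|\nabla u\|_{L^2}$, and therefore $u$ is bounded in $r>t$, say by $M$. Lemma \ref{ric}(b) with $\rho=2^{-2^m}$ gives
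\[
\ep\,m\,2^{-m}\ln(1+2^{2^m}T)\le C_M\qquad\text{for all }m,
\]
which is false for large $m$.

(iii) Given $T\ge4$, take $\rho=T$ if $\si<1$ and $\rho=\sqrt T$ if $\si\ge1$. The function $g=2C_\infty\,g_{0,\rho}/\ln(1+T/\rho)$ violates \eqref{nec}, and by \eqref{norm},
\[
\|g\|_{H^{s-1,\al}_\si}\les\frac{\Gamma(\rho)}{\ln(1+T/\rho)}\les\frac1{\Lambda_\si(T)}.
\]
So there is no smooth solution on $[0,T]$ with data $(0,g)$. There is no solution bounded in $\cH^{s,\al}_\si$ either, since repeated use of Theorem \ref{main} would show it to be smooth. Choosing $T$ with $\Lambda_\si(T)=C/\ep$, for a suitable $C$, gives data of norm at most $\ep$ whose lifespan is at most the quantity in \eqref{life} with a larger constant in place of $c'$. This finishes the proof.

\end{document}
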